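\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H^{n-1}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\distb}{Dist_b}

\begin{document}
\title{Linear motion of free boundaries in optimal partial transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In optimal partial transport one prescribes either the transported mass $m$ or a cap $\lambda$ on the cost per unit mass. For the quadratic cost, D\'avila and Kim bounded from above the speed at which the free boundaries move with these parameters, and conjectured three linear estimates. We settle all three. The first two hold on connected Lipschitz domains with densities bounded above and below: for $m$ away from $0$ and $1$, the increments of $m$ and $\lambda$ and the displacement of the free boundary are comparable. In fact $m'(\lambda)\gtrsim\min\{m,1-m\}^{(n-1)/n}$, with the optimal exponent. The third, a linear gap between two free boundaries, is false already for the uniform measures on a smooth U-shaped domain and a disc. It is true, up to the fixed boundary, for all convex domains, with no regularity of the boundaries or of the densities.
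\end{abstract}
\maketitle

\section{Introduction}

Optimal partial transport asks for the cheapest way to match a prescribed amount $m$ of one mass distribution with an equal amount of another. Its theory was founded by Caffarelli and McCann \cite{CM} and extended by Figalli \cite{Fi}. Source and target each split into an active and an inactive region, with a free boundary between them. Instead of $m$ one may prescribe a cap $\lambda$ on the cost per unit mass. When either parameter increases, the free boundaries sweep through the two domains.

D\'avila and Kim \cite{DK} began the quantitative study of this motion for the quadratic cost. They showed that it is Lipschitz in $\lambda$ and $\frac1n$-H\"older in $m$, and that $m$ is Lipschitz in $\lambda$. For smooth strictly convex domains and $C^1$ densities they also showed, with no estimate, that two free boundaries never touch. They conjectured that for intermediate masses all these relations are linear, and that two free boundaries are separated by a gap proportional to the difference of the masses (see Conjecture~\ref{conj}). We know of no later progress on this conjecture.

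This paper resolves it. We prove the linear relations on general Lipschitz domains, and the linear gap on general convex domains (Theorem~\ref{th:main}). In particular, the free boundary is Lipschitz in $m$, and not only H\"older, for intermediate masses. Without convexity the linear gap survives in an integral sense, but we show that it fails pointwise (Theorem~\ref{th:counter}).

Formally, the derivative of the potential in $\lambda$ solves a linearized Monge--Amp\`ere equation in divergence form (compare \cite{CDK}), and the gap is a Harnack inequality for it, in the spirit of \cite{CG}. Our data are too rough for linearization, so we work with the difference of two potentials. Mass balance controls a weighted duality gap, and the duality gap controls the gradient of the difference in $L^1$. Bounding gradients by the duality gap is an idea from the stability theory of transport maps; see \cite{DM,CDM,Fo,WW}. The weighted form obtained here is strong enough for the iteration of Moser \cite{Mo}.

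The iteration needs H\"older continuity of the transport map on the whole active region. For convex domains this is known away from an exceptional subset of the fixed boundary \cite{CM,In,CL}; see \cite{CLW} for higher regularity of the free boundary. The difficulty lies where the free and fixed boundaries meet. Chen, Liu and X.~Wang \cite{CLX} overcame it for smooth uniformly convex domains in the obstacle problem, where the whole target is filled. We need two free boundaries, rough data and uniform constants, and we prove such a result in Proposition~\ref{prop:holder}.

\subsection*{Organization of the paper:}
Sections~\ref{S:two} and \ref{S:pre} describe the problem and its potentials, and Section~\ref{S:main} states the results. Section~\ref{S:mono} compares two potentials, and Section~\ref{S:mass} proves the estimates for Lipschitz domains. Sections~\ref{S:convex} and \ref{S:sep} treat convex domains. Section~\ref{S:counter} contains the counterexample.

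\section{The two formulations and the dual problem}\label{S:two}

\subsection{Notation}
Let $n\ge2$ and $c(x,y)=\frac12|x-y|^2$. The source $\mu=f\,dx$ and the target $\nu=g\,dy$ are probability measures on bounded domains $\Omega,\Lambda\subset\R^n$ with disjoint closures. A partial plan is a nonnegative measure on $\R^n\times\R^n$ with marginals at most $\mu$ and $\nu$. We write $x=(x',x_n)$, $t^+=\max\{t,0\}$, and $B(x,r)$ for open balls.

\subsection{Prescribing the mass or the cap}
The $m$-problem minimizes $\int c\,d\gamma$ over partial plans of mass $m$. The $\lambda$-problem minimizes $\int(c-\lambda)\,d\gamma$ over all partial plans. We use the following facts from \cite[Section 2]{CM}. The $\lambda$-problem has a unique minimizer $\gamma_\lambda$. Its mass $m(\lambda)$ is continuous and nondecreasing, and runs from $0$ to $1$. The plan $\gamma_\lambda$ solves the $m$-problem for $m=m(\lambda)$. Finally, $\int(\lambda-c)\,d\gamma_\lambda$ equals
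\begin{equation}\label{dual}
\min\Big\{\int a\,d\mu+\int b\,d\nu\ :\ a,b\ge0,\quad a(x)+b(y)\ge\lambda-c(x,y)\Big\},
\end{equation}
where $a\in C(\ov\Omega)$ and $b\in C(\ov\Lambda)$, and the minimum is attained.

\section{Assumptions and potential functions}\label{S:pre}

\begin{assumption}\label{as}
\begin{enumerate}[\bf 1.]
\item {\bf (domains)} $\Omega$ and $\Lambda$ are bounded connected open sets with Lipschitz boundary.
\item {\bf (separation)} After a rigid motion, $\Omega\subset\{x_n<0\}$ and $\Lambda\subset\{y_n>\delta\}$ for some $\delta>0$.
\item {\bf (densities)} $0<\beta_1\le f,g\le\beta_2$ on $\Omega$ and $\Lambda$, respectively.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. It is symmetric in source and target, and so is everything we prove. The symbols $\lesssim$, $\gtrsim$, $\sim$ and $C$ involve constants depending only on $n,\Omega,\Lambda,\beta_1,\beta_2$, and on $\eta$ when the masses are restricted by a parameter $\eta$. We only consider $\lambda$ with $0<m(\lambda)<1$.

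\subsection{Potentials}
For a minimizer $(a,b)$ of \eqref{dual}, define on $\R^n$
\[
u(x)=\max_{y\in\ov\Lambda}\{\lambda-c(x,y)-b(y)\},\qquad
v(y)=\max_{x\in\ov\Omega}\{\lambda-c(x,y)-a(x)\}.
\]
Minimality forces $a=u^+$ and $b=v^+$. The function $\psi=u+\frac12|x|^2$ is convex, with subgradients in the convex hull of $\ov\Lambda$. Hence $\partial_nu\ge\delta$ on $\{x_n\le0\}$, and integration along vertical lines gives
\begin{equation}\label{layer}
\mu\big(B(z,r)\cap\{|u|\le t\}\big)\lesssim t\,r^{n-1}\qquad(z\in\R^n,\ r,t>0).
\end{equation}
On $\ov\Omega\times\ov\Lambda$ define the \emph{duality gap} $G$ and the paraboloids $P_y$ by
\begin{align*}
G(x,y)&=u^+(x)+v^+(y)+c(x,y)-\lambda\ \ge0,\\
P_y(x)&=\lambda-v^+(y)-c(x,y)=u^+(x)-G(x,y).
\end{align*}
Then $u=\max_yP_y$. The gap is Lipschitz and convex in each variable, and
\begin{equation}\label{four}
G(x,\tilde y)+G(\tilde x,y)-G(x,y)-G(\tilde x,\tilde y)=(\tilde x-x)\cdot(\tilde y-y).
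\end{equation}
Let $\cZ=\{G=0\}$. We call $x$ and $y$ \emph{partners} if $(x,y)\in\cZ$; in that case $u(x)=P_y(x)\ge0$. Every $x\in\ov\Omega$ with $u(x)\ge0$ has a partner.

\subsection{Active regions and free boundaries}
Set
\[
A=\Omega\cap\{u>0\},\qquad A^\Lambda=\Lambda\cap\{v>0\},\qquad F=\Omega\cap\partial A=\Omega\cap\{u=0\}.
\]
By duality, $\gamma_\lambda$ is concentrated on $\cZ$, and its marginals coincide with $\mu$ on $A$ and with $\nu$ on $A^\Lambda$. Since $F$ is a null set, these marginals are exactly $\mu|_A$ and $\nu|_{A^\Lambda}$. So $A$ and $A^\Lambda$ are the active regions, and $F$ is the free boundary in the source. Almost every $x\in A$ has the single partner $Tx=\nabla\psi(x)$, and $T$ is an a.e.\ invertible map pushing $\mu|_A$ to $\nu|_{A^\Lambda}$. In particular, for Borel sets,
\begin{equation}\label{mass}
\mu(X)\le\nu(Y)\quad\text{if $X\subset A$ and $Y$ contains all partners of points of $X$.}
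\end{equation}
The plan determines $\nabla u^+$ a.e.\ in the connected set $\Omega$, and $u^+=0$ on $\Omega\setminus A$, which has positive measure. The same holds for $v^+$. Thus the minimizer of \eqref{dual} is unique. Since $u^+$ and $v^+$ both vanish somewhere, $\lambda$, and hence $G$, is bounded by a constant.

\section{Main results}\label{S:main}

Let $\lambda_1<\lambda_2$ with $m_i=m(\lambda_i)\in(0,1)$, and put $\eps=\lambda_2-\lambda_1$. An index $i$ marks the objects associated with $\lambda_i$. As in \cite{DK}, with $N_d$ denoting the $d$-neighbourhood, let
\[
\distb(F_1,F_2)=\inf\{d:\ F_1\subset N_d(F_2\cup\partial\Omega),\ F_2\subset N_d(F_1\cup\partial\Omega)\}.
\]

\subsection{The conjecture}
The following was posed for smooth connected domains and densities bounded above and below.

\begin{conjecture}[D\'avila and Kim {\cite[Conjecture 4.9]{DK}}]\label{conj}
If $\frac13\le m_1<m_2\le\frac23$, then:
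\begin{enumerate}[(i)]
\item $m_2-m_1\sim\lambda_2-\lambda_1$;
\item $\distb(F_1,F_2)\sim m_2-m_1$;
\item $N_d(F_1)\cap N_d(F_2)=\emptyset$ for some $d\sim m_2-m_1$.
\end{enumerate}
\end{conjecture}

\subsection{Statements}

\begin{theorem}[Linear estimates]\label{th:main}
Under Assumption~\ref{as}:
\begin{enumerate}
\item[1.] {\bf (Mass and cost cap)}
\[
\min\{m_1,1-m_2\}^{\frac{n-1}n}(\lambda_2-\lambda_1)\lesssim m_2-m_1\lesssim\lambda_2-\lambda_1.
\]
\end{enumerate}
If moreover $m_1,m_2\in[\eta,1-\eta]$ for some $\eta>0$, then:
\begin{enumerate}
\item[2.] {\bf (Linear speed)} $\ \distb(F_1,F_2)\sim m_2-m_1\sim\lambda_2-\lambda_1$.
\item[3.] {\bf (Linear separation in the mean)} For $0<r<1$,
\[
\int_{F_1\cap\{\dist(\cdot,\partial\Omega)>r\}}\log^+\frac{m_2-m_1}{\dist(x,F_2)}\,d\cH(x)\lesssim\frac1r .
\]
In particular $\cH(F_1\cap F_2)=0$.
\item[4.] {\bf (Linear separation)} If $\Omega$ and $\Lambda$ are convex, then
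\[
\dist(x,F_1)\sim m_2-m_1\qquad\text{for every }x\in F_2 .
\]
\end{enumerate}
\end{theorem}

Assertion 2 gives (i) and (ii), and assertion 4 gives (iii) for convex domains. In general (iii) is false.

\begin{theorem}[Failure of linear separation]\label{th:counter}
For every $n\ge2$ there are a smooth domain $\Omega$ and a ball $\Lambda$, whose uniform measures satisfy Assumption~\ref{as}, and pairs of masses $\frac13<m_1<m_2<\frac23$ with $m_2-m_1\to0$, such that
\[
\dist(F_1,F_2)\lesssim(m_2-m_1)^{\frac{2n}{n+1}}=o(m_2-m_1).
\]
\end{theorem}

Assertion 1 gives $m'\gtrsim\min\{m,1-m\}^{(n-1)/n}$ a.e. Integrating, we obtain an estimate for the whole range of masses.

\begin{corollary}
For all $0<m_1<m_2<1$ we have $\lambda_2-\lambda_1\lesssim(m_2-m_1)^{1/n}$.
\end{corollary}

Since $\distb(F_1,F_2)\lesssim\lambda_2-\lambda_1$ in the whole range (see Section~\ref{S:mass}), this contains the H\"older estimate of \cite[Theorem 4.5]{DK}.

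\begin{remark}
The exponent in assertion 1 cannot be lowered. For the uniform measures on $\Omega=(-2,-1)^n$ and $\Lambda=(0,1)^n$, we have $m(\lambda)>0$ exactly when $\lambda>n/2$. Also $A\subset\{|x|^2<2\lambda\}$, so $m(\lambda)\le(\lambda-n/2)^n$. This rules out $m'\gtrsim m^s$ near $m=0$ for every $s<(n-1)/n$.
\end{remark}

\begin{remark}
In Theorem~\ref{th:counter} the free boundaries approach each other near $\partial\Omega$. We do not decide whether, for nonconvex domains, assertion 3 can be made pointwise on compact subsets of $\Omega$.
\end{remark}

\section{Comparison of the potential functions}\label{S:mono}

We begin with a two-sided form of the monotonicity in \cite[Theorem 6.1]{DK}. The proof is the lattice argument for comparison principles, as in \cite{LS}.

\begin{lemma}[Monotonicity]\label{lem:mono}
We have $0\le u_2^+-u_1^+\le\eps$ on $\ov\Omega$, $0\le v_2^+-v_1^+\le\eps$ on $\ov\Lambda$, and $0\le u_2-u_1\le\eps$ on $\R^n$.
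\end{lemma}
\begin{proof}
The pairs
\[
\big(\min\{u_1^+,u_2^+\},\max\{v_1^+,v_2^+-\eps\}\big),\qquad
\big(\max\{u_1^+,u_2^+\},\min\{v_1^++\eps,v_2^+\}\big)
\]
are admissible in \eqref{dual} for $\lambda_1$ and $\lambda_2$, respectively. Their values add up to the sum of the two minima, so both are optimal. Uniqueness gives $u_1^+\le u_2^+$ and $v_2^+\le v_1^++\eps$. Exchange source and target for the other two inequalities. The last claim follows from the definition of $u_i$.
\end{proof}

Thus $A_1\subset A_2$ and $A_1^\Lambda\subset A_2^\Lambda$. The Lipschitz functions
\[
w=u_2-u_1,\qquad w^*=\eps-(v_2^+-v_1^+)
\]
take values in $[0,\eps]$. On $A_1$ put
\[
H(x)=G_2(x,T_1x)=w(x)-w^*(T_1x)\ge0 .
\]
On $A_2$ we have $w\le w^*\circ T_2$, as one sees by testing the maximum defining $u_1(x)$ with $y=T_2x$.

\begin{lemma}[Energy inequality]\label{lem:energy}
For every continuous nonincreasing $\Phi:[0,\eps]\to[0,\infty)$,
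\[
\int_{A_1}\big[\Phi(w-H)-\Phi(w)\big]\,d\mu+\int_{A_2^\Lambda\setminus A_1^\Lambda}\Phi(w^*)\,d\nu\le\int_{A_2\setminus A_1}\Phi(w)\,d\mu .
\]
\end{lemma}
\begin{proof}
We have $\int_{A_1}\Phi(w-H)\,d\mu=\int_{A_1^\Lambda}\Phi(w^*)\,d\nu$, and
\[
\int_{A_2^\Lambda}\Phi(w^*)\,d\nu=\int_{A_2}\Phi(w^*\circ T_2)\,d\mu\le\int_{A_2}\Phi(w)\,d\mu.\qedhere
\]
\end{proof}

The Laplacian $\Delta\psi_2$ is a nonnegative measure. For a function $h\ge0$ define
\[
\kappa_h(x)=h(x)^{-n}\,\Delta\psi_2\big(B(x,2h(x))\big),
\]
with $\kappa_h=0$ where $h=0$.

\begin{lemma}[The gap controls the gradient]\label{lem:grad}
At a.e.\ point of $A_1$ where $h>0$,
\[
|\nabla w|\le H/h+Ch\,\kappa_h .
\]
\end{lemma}
\begin{proof}
Fix such a point $x$, at which $\psi_1$ and $\psi_2$ are differentiable, and write $h=h(x)$. Let $\phi(e)=\psi_2(x+e)-\psi_2(x)-e\cdot\nabla\psi_2(x)$. Testing the maximum defining $u_2(x+e)$ with $y=T_1x$ gives $\phi(e)\ge-e\cdot\nabla w(x)-H(x)$. Hence $h|\nabla w(x)|\le H(x)+\max_{|e|\le h}\phi$.

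The function $\phi$ is convex and nonnegative, and $\phi(0)=0$. So $\phi(e)\le e\cdot\nabla\phi(e)$, and $\int_{\partial B(0,s)}\phi\le s\,\Delta\phi(B(0,s))$ for a.e.\ $s$. By the mean value inequality,
\[
\max_{|e|\le h}\phi\lesssim h^{-n}\int_{B(0,3h/2)}\phi\lesssim h^{2-n}\Delta\psi_2(B(x,2h)).\qedhere
\]
\end{proof}

\begin{lemma}[The error term]\label{lem:trace}
Let $D$ be a bounded open set with Lipschitz boundary, and let $0\le\alpha\le1$. Suppose that
\begin{equation}\label{morrey}
\Delta\psi_2(B(x,s))\lesssim s^{n-1+\alpha}\qquad(x\in D,\ s>0).
\end{equation}
Let $h\ge0$ satisfy $|h(x)-h(\tilde x)|\le\frac14|x-\tilde x|$ on $D$. Then for nonnegative $\xi\in W^{1,1}(D)$ and $0<r\le1$,
\[
\int_D\xi\,\kappa_h\lesssim r^\alpha\int_D|\nabla\xi|+r^{\alpha-1}\int_D\xi .
\]
The constant depends on the Lipschitz character of $D$, but not on $h$ or $r$.
\end{lemma}

Condition \eqref{morrey} always holds with $\alpha=0$, because $\psi_2$ is Lipschitz.

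\begin{proof}
We claim that $\int_{D\cap B(z,s)}\kappa_h\lesssim s^{n-1+\alpha}$ for every ball. We may assume $z\in D$. If $s\le h(z)$, then $h\ge3s/4$ on $D\cap B(z,s)$, so $\kappa_h\lesssim s^{\alpha-1}$ there. If $s>h(z)$, the balls $B(x,2h(x))$ with $x\in D\cap B(z,s)$ lie in $B(z,4s)$. For fixed $p$, the values of $h$ on $\{x\in D:|x-p|<2h(x)\}$ differ by a factor at most $3$, so the integral of $h^{-n}$ over this set is bounded. Fubini's theorem gives $\int_{D\cap B(z,s)}\kappa_h\lesssim\Delta\psi_2(B(z,4s))$, and the claim follows.

The inequality of Meyers and Ziemer \cite{MZ} says that $\int|\xi|\,d\sigma\le C_nM\int|\nabla\xi|$ on $W^{1,1}(\R^n)$ whenever $\sigma(B(z,s))\le Ms^{n-1}$ for all balls. The restriction of $\kappa_h1_D\,dx$ to a ball of radius $r$ satisfies this with $M\lesssim r^\alpha$. Extend $\xi$ by an operator bounded on both $L^1$ and $W^{1,1}$ \cite[Chapter VI]{St}, multiply by a partition of unity at scale $r$, and sum.
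\end{proof}

\section{Lipschitz domains: Proof of Theorem~\ref{th:main}, assertions 1--3}\label{S:mass}

\begin{proof}[\bf Proof of assertion 1]
The upper bound follows from \eqref{layer}, since $A_2\setminus A_1\subset\{0<u_2\le\eps\}$.

For the lower bound, put $E=\eps(m_2-m_1)$. Lemma~\ref{lem:energy} with $\Phi(t)=\eps-t$ gives $\int_{A_1}H\,d\mu\le E$. Let $W=u_2^+-u_1^+$. Then $W=w$ on $A_1$ and $W=0$ on $\Omega\setminus A_2$. Let $a\in[0,\eps]$ be a median of $W$ on $\Omega$, and set $\zeta=|W-a|\le\eps$. Take $h=\theta\zeta$ with a small constant $\theta$. By Lemma~\ref{lem:grad},
\[
\zeta|\nabla W|\le H/\theta+C\theta\zeta^2\kappa_h\quad\text{a.e.\ on }A_1 .
\]
On $A_2\setminus A_1$ we simply have $\zeta|\nabla W|\lesssim\eps$. Lemma~\ref{lem:trace} with $D=\Omega$, $\alpha=0$ and $r=1$ now gives
\[
\int_\Omega|\nabla\zeta^2|\le\frac{CE}\theta+C\theta\int_\Omega\big(|\nabla\zeta^2|+\zeta^2\big).
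\]
Each of $(W-a)^+$ and $(a-W)^+$ vanishes on at least half of $\Omega$. Hence $\|\zeta^2\|_{L^{n/(n-1)}}\lesssim\int_\Omega|\nabla\zeta^2|$ by the Sobolev--Poincar\'e inequality. For small $\theta$ the last integral in the display is absorbed, and
\[
\|W-a\|_{L^p(\mu)}\lesssim E^{1/2},\qquad p=\frac{2n}{n-1}.
\]
By symmetry, $V=v_2^+-v_1^+$ satisfies $\|V-b\|_{L^p(\nu)}\lesssim E^{1/2}$ for some $b\ge0$.

Both $W$ and $V$ vanish on sets of mass $1-m_2$, so $(a+b)(1-m_2)^{1/p}\lesssim E^{1/2}$. On $A_1$ we have $W+V\circ T_1=\eps+H\ge\eps$, so $\eps\,m_1^{1/p}\le(a+b)m_1^{1/p}+CE^{1/2}$. Therefore
\[
\eps\min\{m_1,1-m_2\}^{1/p}\lesssim E^{1/2}.
\]
Square and divide by $\eps$.
\end{proof}

\begin{proof}[\bf Proof of assertion 2]
By assertion 1 it suffices to show $m_2-m_1\lesssim\distb(F_1,F_2)\lesssim\eps$. For smooth domains these bounds are in \cite[Theorem 4.5]{DK}; we include a proof in our setting.

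If $x\in F_2$, then $-\eps\le u_1(x)\le0$. Moving up from $x$, we meet $F_1$ or $\partial\Omega$ within distance $\eps/\delta$. Moving down from $F_1$ is similar. So $\distb(F_1,F_2)\le\eps/\delta$.

Let $d>\distb(F_1,F_2)$; we may assume that $d$ is small. Let $C_1\ge\delta$ bound the Lipschitz constants of $u_1,u_2$ on the convex hull of $\Omega$, and let $M=2C_1^2/\delta$. The set $D=\{x\in\Omega:\dist(x,\partial\Omega)>(1+M/\delta)d\}$ is connected, and $\mu(\Omega\setminus D)\lesssim d$. Consider its relatively closed subset
\[
S=\{x\in D:\ u_1(x)\le0,\ u_2(x)\ge Md\}.
\]
Let $x\in S$. If $u_1(x)=0$, then $x$ is within $d$ of $F_2$, so $u_2(x)\le C_1d<Md$, which is false. If $u_2(x)=Md$, then $\tilde x=x-se_n\in F_2$ for some $s\in[Md/C_1,Md/\delta]$. This point is within $d$ of $F_1$, yet $u_1(\tilde x)\le-\delta s\le-2C_1d$, which is again impossible.

So $S$ is also open. The case $S=D$ would give $m_1\lesssim d$, which is excluded for small $d$. Hence $S=\emptyset$ and $A_2\setminus A_1\subset(\Omega\setminus D)\cup\{0<u_2<Md\}$. By \eqref{layer}, $m_2-m_1\lesssim d$.
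\end{proof}

\begin{proof}[\bf Proof of assertion 3]
For $\sigma>0$ let $\bar w=w+\sigma$ and $\bar w^*=w^*+\sigma$. On a vertical line in $\{x_n\le0\}$, the set $\{u_1\le0<u_2\}$ is an interval $J$. Since $\partial_nu_i\ge\delta$, we have $w=u_2+|u_1|\ge\delta|J|$ on $J$. Thus $\int_{A_2\setminus A_1}\bar w^{-1}\,d\mu\lesssim1$. Put $H^*=H\circ T_1^{-1}$. Lemma~\ref{lem:energy} with $\Phi(t)=1/(t+\sigma)$ gives
\begin{equation}\label{log}
\int_{A_1}\frac H{\bar w^2}\,d\mu\le\int_{A_1^\Lambda}\frac{H^*}{\bar w^*(\bar w^*+H^*)}\,d\nu\lesssim1,
\qquad\int_{A_2^\Lambda\setminus A_1^\Lambda}\frac{d\nu}{\bar w^*}\lesssim1 .
\end{equation}
Use Lemma~\ref{lem:grad} with $h=\theta\bar w$ for a small constant $\theta$, and Lemma~\ref{lem:trace} with $\xi=1$. We get $\int_{A_1}|\nabla\log\bar w|\lesssim1$.

In the target, the same two lemmas with $h=\theta\bar w^*$ bound the integral of $|\nabla\log\bar w^*|$ over $A_1^\Lambda\cap\{H^*\le\bar w^*\}$. On the rest of $A_2^\Lambda$ use $|\nabla\log\bar w^*|\lesssim1/\bar w^*$ and \eqref{log}. On $\Lambda\setminus A_2^\Lambda$, which has mass at least $\eta$, we have $w^*=\eps$. The Poincar\'e inequality on $\Lambda$ therefore gives $\int_\Lambda\log((\eps+\sigma)/\bar w^*)\lesssim1$. Since $w\ge w^*\circ T_1$ on $A_1$, the function $\xi=\log((\eps+\sigma)/\bar w)\ge0$ satisfies $\int_{A_1}(\xi+|\nabla\xi|)\lesssim1$.

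The set $F_1$ lies on a Lipschitz graph over $\{x_n=0\}$. If $x\in F_1$ and $\dist(x,\partial\Omega)>r$, the segment $(x,x+re_n]$ lies in $A_1$. Integrating along these segments bounds the integral of $\xi$ over this part of $F_1$ by $C/r$. Let $\sigma\to0$, and use $m_2-m_1\lesssim\eps$ and $w=u_2\lesssim\dist(\cdot,F_2)$ on $F_1$.
\end{proof}

\section{Active regions in convex domains}\label{S:convex}

In this section $\Omega$ and $\Lambda$ are convex, and $\lambda$ is fixed with $\eta\le m(\lambda)<1$. Let $\pi_\Omega$ and $\pi_\Lambda$ be the projections onto $\ov\Omega$ and $\ov\Lambda$. Each lemma is also used with source and target exchanged.

\subsection{Transversality}
The first lemma says that the balls $\{P_y>0\}$ which make up $A$ enter $\Omega$ to a definite depth. In particular, the nontransverse intersection points of \cite[(7.2)]{CM} do not occur.

\begin{lemma}\label{lem:depth}
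There is $c_0\sim1$ with the following property. If $y\in\ov\Lambda$ and $G(x,y)\le c_0$ for some $x\in\ov\Omega$, then $\Omega$ contains an open ball $K_y$ of radius $c_0$ on which $P_y\ge c_0$.
\end{lemma}
\begin{proof}
Let $d(y)=\dist(y,\Omega)$, and define on $\R^n$
\[
\rho(y)=\lambda-v(y)-\tfrac12d(y)^2\ge0 .
\]
The function $\rho-\frac12|y|^2$ is concave. We claim that there is $r\sim1$ such that
\begin{equation}\label{claim}
y_0\in\ov\Lambda,\quad \tfrac12d(y_0)^2\le\lambda+r^2\quad\Longrightarrow\quad\rho(y_0)>r^2 .
\end{equation}
Suppose instead that $\rho(y_0)\le r^2$, with $r$ small. Since $\rho\ge0$ and $\rho(y_0+e)+\rho(y_0-e)\le2\rho(y_0)+|e|^2$, we have $\rho\le3r^2$ on $B(y_0,r)$. If $y\in A^\Lambda\cap B(y_0,r)$ has partner $x$, the convexity of $\Omega$ gives
\[
3r^2\ge\rho(y)=u(x)+c(x,y)-\tfrac12d(y)^2\ge u(x)+\tfrac12|x-\pi_\Omega y|^2 .
\]
So $x\in B(\pi_\Omega y_0,4r)\cap\{0\le u\le3r^2\}$. By \eqref{mass} and \eqref{layer},
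\begin{equation}\label{small}
\nu\big(A^\Lambda\cap B(y_0,r)\big)\lesssim r^{n+1}.
\end{equation}

On the other hand, let $\lambda_*=\frac12\dist(\Omega,\Lambda)^2$. Since $u\le\lambda-\lambda_*$ on $\Omega$ and $m\ge\eta$, \eqref{layer} gives $\lambda-\lambda_*\gtrsim1$. Hence $\Lambda$ contains a ball $K$ of radius $c_1\sim1$ on which the concave function $\lambda-\frac12d^2$ is at least $c_1$. Let $s=r/\diam\Lambda$. The ball $(1-s)y_0+sK$ lies in $\Lambda\cap B(y_0,r)$, and on it
\[
v=\lambda-\tfrac12d^2-\rho\ge c_1s-4r^2>0 .
\]
Its mass is $\gtrsim r^n$, which contradicts \eqref{small} for small $r$. This proves \eqref{claim}.

Now let $G(x,y)\le r^2/2$. Then $P_y(x)\ge-r^2/2$, so $\frac12d(y)^2\le\lambda+r^2$. Also $v(y)\ge v^+(y)-G(x,y)$. Hence $P_y(\pi_\Omega y)=\rho(y)+v(y)-v^+(y)\ge r^2/2$. To obtain $K_y$, contract a fixed ball in $\Omega$ towards $\pi_\Omega y$.
\end{proof}

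\begin{lemma}[Shifting into the active region]\label{lem:shift}
Let $X\subset\ov\Omega$ be nonempty, and let $G(\cdot,y)\le h$ on $X$, where $y\in\ov\Lambda$ and $0<h\le c_0/4$. Then there is a homothety $\tau$, of ratio at least $\frac12$, with $\tau X\subset A$ and $|\tau x-x|\lesssim h$ on $X$.
\end{lemma}
\begin{proof}
Take $z\in K_y$, $s=2h/c_0$ and $\tau x=(1-s)x+sz\in\Omega$. On $X$ we have $P_y\ge-h$. By concavity, $u(\tau x)\ge P_y(\tau x)\ge-h+sc_0>0$.
\end{proof}

\subsection{Engulfing and H\"older continuity}
By Lemma~\ref{lem:shift}, the active regions behave like convex sets up to errors of size $h$ in the gap. The volume comparison behind the boundary theory of Caffarelli \cite{Ca} (see also \cite{JS}) tolerates such errors. It gives the following engulfing property.

\begin{lemma}[Engulfing]\label{lem:engulf}
There is $M\sim1$, $M\ge1$, such that for all $x_0,x_1\in\ov\Omega$ and $y_0,y_1\in\ov\Lambda$,
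\[
G(x_0,y_1)\le M\big[G(x_0,y_0)+G(x_1,y_0)+G(x_1,y_1)\big].
\]
\end{lemma}
\begin{proof}
Let the three terms on the right be at most $h>0$. As $G$ is bounded, we may assume that $h$ is small. The convex body $\Sigma=\{y\in\ov\Lambda:G(x_1,y)\le2h\}$ contains $y_0$ and $y_1$. By John's lemma there is a closed ellipsoid $E$, centred at $0$, with $\bar y+E\subset\Sigma\subset\bar y+nE$. For $y\in\ov\Lambda$ and $s=h/(h+G(x_1,y))$, convexity gives $y_0+s(y-y_0)\in\Sigma$. Hence
\begin{equation}\label{growth}
y-y_0\in2n\big(1+G(x_1,y)/h\big)E\qquad(y\in\ov\Lambda).
\end{equation}
Put $N(p)=\max_{e\in E}p\cdot e$ and $\ell(y)=(x_1-x_0)\cdot(y-y_0)$. By \eqref{four},
\begin{equation}\label{ell}
\big|\ell(y)-G(x_0,y)+G(x_1,y)\big|\le h .
\end{equation}
Thus $G(x_0,y_1)\le2nN(x_1-x_0)+2h$, and it suffices to prove $N(x_1-x_0)\lesssim h$.

\emph{Step 1.} Shift $\bar y+\frac12E$ into $A^\Lambda$ by Lemma~\ref{lem:shift}, and let $X$ be the compact set of partners of the shifted points. By \eqref{mass}, $|X|\gtrsim|E|$. Each $x\in X$ satisfies $G(x,y)\lesssim h$ for some $y\in\bar y+\frac12E$. For $e\in\frac12E$, \eqref{four} gives $(x-x_1)\cdot e\le G(x_1,y+e)+G(x,y)\lesssim h$. It also gives $G(x,y_0)\le G(x_1,y_0)+G(x,y)+(x-x_1)\cdot(y-y_0)$. Therefore
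\begin{equation}\label{X}
N(x-x_1)\lesssim h,\qquad G(x,y_0)\lesssim h\qquad(x\in X).
\end{equation}
By \eqref{growth} there is $C_1\ge1$ with $|(x-x_1)\cdot(y-y_0)|\le C_1(h+G(x_1,y))$ for all $x\in X$ and $y\in\ov\Lambda$.

\emph{Step 2.} Let $t=1/(4C_1)$. For $x\in X$ put $\tilde x=\frac12x_0+(\frac12-t)x_1+tx\in\ov\Omega$. By \eqref{four} and \eqref{ell}, for every $y\in\ov\Lambda$,
\begin{align}
G(\tilde x,y)&\ge G(x_1,y)-h+\tfrac12\ell(y)-t(x-x_1)\cdot(y-y_0)\notag\\
&\ge\tfrac14G(x_1,y)+\tfrac12G(x_0,y)-2h .\label{mid}
\end{align}
By \eqref{X} and convexity, $G(\tilde x,y_0)\lesssim h$. So Lemma~\ref{lem:shift} moves the points $\tilde x$ onto a subset of $A$ of volume $\gtrsim|E|$.

If $y$ is a partner of a point of this subset, then $G(\tilde x,y)\lesssim h$ for the corresponding $\tilde x$. By \eqref{mid}, $G(x_0,y)+G(x_1,y)\lesssim h$. By \eqref{growth} and \eqref{ell}, $y$ lies in $(y_0+CE)\cap\{|\ell|\le Ch\}$. This set has volume $\lesssim|E|\,h/N(x_1-x_0)$. Now \eqref{mass} gives $N(x_1-x_0)\lesssim h$.
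\end{proof}

The passage from engulfing to H\"older continuity through a differential inequality follows \cite{FM}. For strictly convex domains, connectedness of the active region was known from \cite{Fi}.

\begin{proposition}[Global regularity]\label{prop:holder}
Let $\alpha=1/M$.
\begin{enumerate}[\rm(a)]
\item The map $T$ extends to a homeomorphism $\ov A\to\ov{A^\Lambda}$ with graph $\cZ$, and $T$ and $T^{-1}$ are $\alpha$-H\"older. For $x_0\in\ov A$ and $x\in\R^n$,
\begin{equation}\label{C1a}
0\le\psi(x)-\psi(x_0)-Tx_0\cdot(x-x_0)\lesssim|x-x_0|^{1+\alpha}.
\end{equation}
\item The set $A$ has Lipschitz boundary, and $\int_A|\xi-\xi_A|\lesssim\int_A|\nabla\xi|$, where $\xi_A$ is the mean of $\xi$ on $A$.
\end{enumerate}
All constants, including the Lipschitz character of $A$, are independent of $\lambda$.
\end{proposition}
\begin{proof}
(a) Let $(x_0,y_0)\in\cZ$, $z\in K_{y_0}$ and $x_t=x_0+t(z-x_0)$. By concavity of $P_{y_0}$, $x_t\in A$ for $0<t\le1$. In particular $\ov A=\ov\Omega\cap\{u\ge0\}$.

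Let $y_t$ be a partner of $x_t$. By \eqref{four}, the number $(z-x_0)\cdot(y_t-y_0)$ is a subgradient at $t$ of the convex function $\varphi(t)=G(x_t,y_0)$. Lemma~\ref{lem:engulf} gives $G(x_t,y_0)\le MG(x_0,y_t)$. Hence, for a.e.\ $t$,
\[
t\varphi'(t)=G(x_t,y_0)+G(x_0,y_t)\ge(1+\alpha)\varphi(t),
\]
and so $\varphi(t)\lesssim t^{1+\alpha}$. For $y\in\ov\Lambda$, Lemma~\ref{lem:engulf} gives $G(x_t,y)\le M[\varphi(t)+G(x_0,y)]$. Then \eqref{four} yields
\[
t\,|(z-x_0)\cdot(y-y_0)|\lesssim t^{1+\alpha}+G(x_0,y).
\]
As $z$ ranges over a ball of radius $c_0$, we get $t|y-y_0|\lesssim t^{1+\alpha}+G(x_0,y)$ for $0<t\le1$. Taking $t^\alpha$ to be a small multiple of $|y-y_0|$, we find
\begin{equation}\label{strict}
G(x_0,y)\gtrsim|y-y_0|^{1+1/\alpha}\qquad(y\in\ov\Lambda).
\end{equation}
If $(x_1,y_1)\in\cZ$, then $G(x_0,y_1)\le(x_1-x_0)\cdot(y_1-y_0)$, so $|y_1-y_0|\lesssim|x_1-x_0|^\alpha$. The reverse estimate holds by symmetry. Finally, the middle expression in \eqref{C1a} equals $\max_{y\in\ov\Lambda}\{(x-x_0)\cdot(y-y_0)-G(x_0,y)\}$, so \eqref{C1a} follows from \eqref{strict}.

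(b) By (a) there is $r_0\sim1$, $r_0\le c_0/2$, such that $P_{Tx}>0$ on $K_{Tx_0}$ whenever $x,x_0\in\ov A$ and $|x-x_0|<r_0$. Thus
\begin{equation}\label{cone}
(x,z]\subset A\qquad\text{for all }x\in\ov A\cap B(x_0,r_0),\ z\in K_{Tx_0}.
\end{equation}
In particular a fixed cone of definite size, translated to any such $x$, lies in $A$. This uniform cone property makes $\partial A$ locally a Lipschitz graph with uniform constants \cite{Ch}.

Next, $\ov A$ is connected. Let $S$ be one of its components, so that $TS$ is a component of $\ov{A^\Lambda}$. If $y\in TS$, then $P_y\ge0$ on the segment from $T^{-1}y$ to $\pi_\Omega y$, so $\pi_\Omega y\in S$. Likewise $\pi_\Lambda S\subset TS$. A pair minimizing $|x-y|$ on $S\times TS$ thus satisfies $x=\pi_\Omega y$ and $y=\pi_\Lambda x$. So $S$ meets the convex set $S_0$ of points of $\ov\Omega$ nearest to $\ov\Lambda$. For $x\in S_0$ and $y=\pi_\Lambda x$ we have $u(x)\ge P_y(x)=\lambda-\lambda_*-v^+(y)\ge0$, with $\lambda_*$ as in Lemma~\ref{lem:depth}. Hence $S_0\subset\ov A$, and every component contains $S_0$.

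Cover $\ov A$ by boundedly many balls $B(x_j,r_0/2)$ with $x_j\in\ov A$. Let $U_j$ be the union of the segments in \eqref{cone} for $x_0=x_j$. It is open, contains $A\cap B(x_j,r_0)$, and is star-shaped with respect to the ball $K_{Tx_j}$. So the Poincar\'e inequality holds on $U_j$ with a uniform constant. If two of the covering balls meet in $\ov A$, the corresponding sets $U_j$ overlap in volume $\gtrsim1$. Since $\ov A$ is connected, the inequalities can be chained.
\end{proof}

\section{Linear separation: Proof of Theorem~\ref{th:main}, assertion 4}\label{S:sep}

\begin{proposition}[Harnack inequality]\label{prop:harnack}
If $\Omega$ and $\Lambda$ are convex and $m_1,m_2\in[\eta,1-\eta]$, then $u_2-u_1\gtrsim\lambda_2-\lambda_1$ on $\ov{A_1}$.
\end{proposition}
\begin{proof}
The active regions increase with $\lambda$, so by subdividing $[\lambda_1,\lambda_2]$ we may assume that $\eps$ is small. Write
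\[
A=A_1,\qquad \bar w=w+\eps^2\le2\eps,\qquad \omega=\eps^{\alpha/(1+\alpha)} .
\]
By Proposition~\ref{prop:holder}(b), the Poincar\'e, Sobolev and trace inequalities hold on $A$ with uniform constants. Since $A\subset A_2$, \eqref{C1a} for $\psi_2$ gives \eqref{morrey} with $D=A$ and the exponent $\alpha$.

\emph{Step 1: $w$ varies slowly.} For $x\in\ov A$, \eqref{C1a} applied to $\psi_1$ and $\psi_2$ gives
\[
w(x+e)=w(x)+e\cdot(T_2x-T_1x)+O(|e|^{1+\alpha}).
\]
Since $0\le w\le\eps$, taking $|e|=\eps^{1/(1+\alpha)}$ shows that $|T_2x-T_1x|\lesssim\omega$. Use the expansion for shorter $e$, and the bound $0\le w\le\eps$ for longer $e$. This gives
\begin{equation}\label{slow}
|w(x+e)-w(x)|\lesssim\omega|e|\qquad(x\in\ov A,\ e\in\R^n).
\end{equation}

\emph{Step 2: the newly active layer.} We claim that
\begin{equation}\label{bdry}
\int_{A_2\setminus A}\bar w^{s-1}\,dx\lesssim\int_{\partial A}\bar w^s\,d\cH\qquad\text{for }|s|\le1/\omega .
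\end{equation}
Let $x\in A_2\setminus A$, and let $y$ attain the maximum defining $u_1(x)$. Then $G_1(x,y)=-u_1(x)\le\bar w(x)$. Lemma~\ref{lem:shift} gives $\dist(x,\partial A)\lesssim\bar w(x)$. Hence $\partial A\cap B(x,C\bar w(x))$ has area $\gtrsim\bar w(x)^{n-1}$. At its points $p$, \eqref{slow} gives $\bar w(p)/\bar w(x)=1+O(\omega)$. Therefore
\[
\bar w(x)^{s-1}\lesssim\int_{\partial A}1_{\{|x-p|\le2C\bar w(p)\}}\,\bar w(p)^{s-n}\,d\cH(p).
\]
Integration in $x$ proves \eqref{bdry}.

\emph{Step 3: a Caccioppoli inequality.} Let $0<q\le c_1/\omega$, with $c_1\sim1$ small. Put
\[
\xi=\bar w^{-q},\qquad I_0=\int_A\xi,\qquad I_1=\int_A|\nabla\xi| .
\]
Apply Lemma~\ref{lem:energy} to the convex function $\Phi(t)=(t+\eps^2)^{-q-1}$. With \eqref{bdry} and the trace inequality, we obtain
\[
\int_A\bar w^{-q-2}H\lesssim\int_{A_2\setminus A}\bar w^{-q-1}\lesssim\int_{\partial A}\xi\,d\cH\lesssim I_0+I_1 .
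\]
Let $h=\theta\bar w$, where $\theta$ is such that $h$ is $\frac14$-Lipschitz on $A$. Multiply the inequality of Lemma~\ref{lem:grad} by $\bar w^{-q-1}$, integrate, and use Lemma~\ref{lem:trace}. For some $C_1\ge1$ independent of $q$, $\theta$ and $r\in(0,1]$, we get
\[
\frac{I_1}q\le\frac{C_1}\theta(I_0+I_1)+C_1\theta\big(r^\alpha I_1+r^{\alpha-1}I_0\big).
\]
Choose $\theta=4C_1(1+q)$ and $r^\alpha=\theta^{-2}$. By \eqref{slow} this $\theta$ is allowed when $c_1$ and $\eps$ are small. The terms with $I_1$ are absorbed, and
\begin{equation}\label{cacc}
\int_A|\nabla\bar w^{-q}|\lesssim q(1+q)^{2/\alpha}\int_A\bar w^{-q}.
\end{equation}

\emph{Step 4: a first exponent.} For $q\le1$, \eqref{cacc} and the trace and Poincar\'e inequalities give $\int_{\partial A}|\xi-\xi_A|\,d\cH\lesssim q\,\xi_A$. So $\xi\ge\xi_A/2$ on $\partial A$ outside a set of area $\lesssim q$. By assertion 1 and \eqref{bdry} with $s=1$,
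\[
\eps\lesssim m_2-m_1\lesssim\int_{\partial A}\bar w\,d\cH\lesssim q\eps+(2/\xi_A)^{1/q}.
\]
Fix $q=q_0\sim1$ so small that $q\eps$ is absorbed. Then $\|1/\bar w\|_{L^{q_0}(A)}\lesssim1/\eps$.

\emph{Step 5: iteration.} Let $\chi=n/(n-1)$. By \eqref{cacc} and the Sobolev inequality,
\[
\|1/\bar w\|_{L^{\chi q}(A)}\le\big[C(1+q)^{1+2/\alpha}\big]^{1/q}\,\|1/\bar w\|_{L^q(A)}\qquad(q\le c_1/\omega).
\]
The product of these factors over $q=q_0\chi^j$, $j\ge0$, converges. Hence $\|1/\bar w\|_{L^q(A)}\lesssim1/\eps$ for some $q\ge c_1/\omega$.

Let $b\ge\eps^2$ be the minimum of $\bar w$ on $\ov A$, attained at $x_0$. By \eqref{slow}, $\bar w\le2b$ on $A\cap B(x_0,b)$, a set of volume at least $\eps^{2n}/C$. Thus
\[
(\eps^{2n}/C)^{1/q}\,\frac1{2b}\lesssim\frac1\eps .
\]
The first factor tends to $1$ as $\eps\to0$, because $\omega\log(1/\eps)\to0$. So $b\gtrsim\eps$, and $w\ge b-\eps^2\gtrsim\eps$ on $\ov A$.
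\end{proof}

\begin{proof}[\bf Proof of assertion 4]
By Proposition~\ref{prop:harnack}, $u_2\gtrsim\eps$ on $F_1$. Since $u_2$ is Lipschitz and vanishes on $F_2$, we get $\dist(F_1,F_2)\gtrsim\eps$.

For the upper bound we may assume that $\eps$ is small. If $x\in F_2$, then $-\eps\le u_1(x)\le0$. As in Step 2, Lemma~\ref{lem:shift} gives a point of $A_1$ within distance $C\eps$ of $x$. The segment joining it to $x$ lies in $\Omega$ and meets $F_1$. Finally, $\eps\sim m_2-m_1$ by assertion 1.
\end{proof}

\section{A nonconvex source: Proof of Theorem~\ref{th:counter}}\label{S:counter}

The source will be a cup. At the moment when its bottom becomes active, the new mass there can only be sent to a very small part of the target.

Fix a smooth bounded connected domain $\Omega_0$, invariant under the orthogonal group acting on $x'$, with
\[
0\in\ov{\Omega_0},\qquad\ov{\Omega_0}\cap\{|x'|\le1\}\subset\{x_n\le0\},\qquad|\Omega_0\cap\{x_n>0\}|=\tfrac12|\Omega_0| .
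\]
A cup with a thick flat bottom, rounded edges and suitable height will do; for $n=2$ it is a letter U. For large $L$ let
\[
\Omega=\Omega_0-Le_n,\qquad\Lambda=B(e_n,1),\qquad Q=\Omega\cap\{|x'|<1\},\qquad\bar x=-Le_n\in\ov Q .
\]
Both domains carry the uniform probability measure. By uniqueness, the potentials share their symmetry.

\subsection{The moment of activation}
From the definition of the potentials, for points of $\ov\Omega$ and $\ov\Lambda$,
\[
u(\tilde x)-u(x)=L(\tilde x_n-x_n)+O(1),\qquad v(\tilde y)-v(y)=-L(\tilde y_n-y_n)+O(1),
\]
with errors depending only on $\Omega_0$. If $A\cap Q=\emptyset$, then $u(\bar x)\le0$, and so $m\le\frac12+O(1/L)$. If $A\cap Q\ne\emptyset$, then $m\ge\frac12-O(1/L)$. By Lemma~\ref{lem:mono} and the continuity of $m$, there is a largest $\lambda_0$ for which $A\cap Q=\emptyset$, and $m(\lambda_0)=\frac12+O(1/L)$.

We mark the objects at $\lambda_0$ with the index $0$. Fix $L$ so large that $m(\lambda_0)\in(\frac13,\frac23)$ and $v_0(0)>0$. From now on constants may depend on $L$.

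The point $y=0$ lies in $\ov{A_0^\Lambda}$, so it has a partner $\hat x\in\ov{A_0}$, and $|\hat x'|\ge1$. The paraboloid $\lambda_0-v_0(0)-\frac12|x|^2$ is nonnegative at $\hat x$ and nonpositive at $\bar x$. Hence
\[
\lambda_0-v_0(0)\le\tfrac12L^2,\qquad|\hat x|\le L,\qquad\hat x_n\ge-L+\sigma,
\]
where $\sigma=L-\sqrt{L^2-1}>0$. Test the maximum defining $v_0(y)$ with $\hat x$ and its images under the symmetry. This gives
\[
v_0(y)+\tfrac12|y|^2\ge v_0(0)+|y'|+\hat x_ny_n .
\]
For $x\in Q$ and $y\in\ov\Lambda$ we have $x_n\le-L$ and $y_n\ge0$. It follows that
\begin{equation}\label{tip}
\lambda_0-c(x,y)-v_0^+(y)\le-\tfrac12(|x|^2-L^2)-(1-|x'|)|y'|-\sigma y_n ,
\end{equation}
and each of the three terms on the right is nonpositive.

\subsection{The new layer is thin}
For small $\eps$ let $\lambda_i=\lambda_0+i\eps$, $i=1,2$. Then $m_i\in(\frac13,\frac23)$, and $m_2-m_1\sim\eps$ by Theorem~\ref{th:main}.

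Let $x\in A_2\cap Q$ have partner $y$ at $\lambda_2$. Since $v_2^+\ge v_0^+$, the left side of \eqref{tip} is at least $u_2(x)-2\eps>-2\eps$. Hence $|x-\bar x|\lesssim\sqrt\eps$, and then $|y|\lesssim\eps$. By \eqref{mass},
\begin{equation}\label{thin}
A_2\cap Q\subset B(\bar x,C\sqrt\eps),\qquad|A_2\cap Q|\lesssim\eps^n .
\end{equation}
The open set $A_1\cap Q$ is nonempty and lies in the same small ball. As $\Omega$ is connected, there is a point $x_1\in F_1$ with $|x_1-\bar x|\lesssim\sqrt\eps$.

Choose $r_0\le\frac18$ such that $\Omega$ is a union of open balls of radius $r_0$. Let $x_1\in B(a,r_0)\subset\Omega$; for small $\eps$ this ball lies in $Q$. Put $d=\min\{\dist(F_1,F_2),r_0\}$, and suppose $d>0$. Move from $x_1$ towards $a$ by the distance $\min\{d/2,|x_1-a|\}$. We reach a point $x_2$ with $|x_2-a|\le r_0-d/2$ without meeting $F_2$. Since $u_2(x_1)\ge0$, it follows that $x_2\in A_2$.

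If $y$ is a partner of $x_2$ at $\lambda_2$, then $u_2\ge P_y>0$ on $B(y,|x_2-y|)$. This ball contains a ball $B(\tilde a,r_0)$ with $x_2$ on its boundary, and $|a-\tilde a|\le2r_0-d/2$. The lens $B(a,r_0)\cap B(\tilde a,r_0)$ lies in $A_2\cap Q$ and has volume $\gtrsim d^{(n+1)/2}$. By \eqref{thin}, $d\lesssim\eps^{2n/(n+1)}$. For small $\eps$ this gives
\[
\dist(F_1,F_2)\lesssim\eps^{\frac{2n}{n+1}}\sim(m_2-m_1)^{\frac{2n}{n+1}},
\]
which proves Theorem~\ref{th:counter}.\qed

\end{document}
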